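\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric spaces of type II and spaces of type I]{Symmetric operator spaces of type II do not embed into spaces of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Banach space structure of an arbitrary symmetric operator space distinguishes type II from type I. Let $E(\cM)$ be a symmetric space, other than $L_2(\cM)$, over a von Neumann algebra of type II. Then $E(\cM)$ does not embed into any K\"othe space of finite cotype over a type I algebra, and it is not complemented in any separable one. These targets include operator ideals, Banach lattices, Bochner spaces with values in an ideal, and symmetric spaces over type I algebras. Moreover, $E(\cM)$ is not a quotient of a subspace of any type I $L_p$-space, $1<p<\infty$.
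\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
For Banach spaces $X$ and $Y$, the notation $X\hookrightarrow Y$ means that $X$ is isomorphic to a subspace of $Y$. All spaces are complex, all von Neumann algebras have separable preduals, and $\cR$ is the hyperfinite $II_1$ factor.

Huang, Sukochev and Zanin \cite{HSZ} proved that $L_{p,q}(0,1)\hookrightarrow\cC_{p,q}$ only when $p=q=2$, which completed results from \cite{AL,AHS}. Theorems of this kind depend on the particular spaces involved. Indeed, for $1<p<\infty$ the space $L_p(0,1)$ is complemented in a uniformly convex symmetric sequence space $F$ \cite[Theorem 3.b.2]{LT1}, and hence in the ideal $\cC_F$. So commutative function spaces and operator ideals cannot be separated as classes. We ask whether this becomes possible when the function space is noncommutative.

\begin{quest}\label{quest}
Can a non-Hilbertian symmetric space over a type II algebra be realised inside an operator ideal, or inside any symmetric space over a type I algebra?
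\end{quest}

We work with a wider class of targets. A \emph{type I K\"othe space} is a Banach space of measurable fields $s\mapsto x(s)$ of compact operators whose norm depends monotonically on the singular values of the operators $x(s)$; see Definition \ref{kothe def}. Examples are Banach function spaces, the ideals $\cC_F$, the K\"othe--Bochner spaces $X(\cC_F)$, and separable symmetric spaces $F(\cN)$ with $\cN$ of type I. The following theorem answers Question \ref{quest}.

\begin{thm}\label{main thm}
Let $\cM$ be a type II von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be a symmetric Banach function space on $(0,\tau(\mathbf 1))$. Each of the following conditions implies that $E=L_2$, with equivalent norms:
\begin{enumerate}[{\rm (a)}]
\item $E(\cM)$ embeds into a type I K\"othe space of finite cotype;
\item $E(\cM)$ is isomorphic to a complemented subspace of a separable type I K\"othe space;
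\item $E(\cM)$ is isomorphic to a quotient of a subspace of $L_p(\cN)$, where $\cN$ is of type I and $1<p<\infty$.
\end{enumerate}
\end{thm}

No relation between $E$ and the target is assumed, and $E$ need not have non-trivial Boyd indices or the Fatou property. Neither the cotype assumption in (a) nor the complementation in (b) can be dropped; see Remark \ref{sharp rem}. Part (b) has the following special case.

\begin{cor}\label{iso cor}
If separable symmetric spaces $E(\cM)$ and $F(\cN)$ are isomorphic, with $\cM$ of type II and $\cN$ of type I, then both are isomorphic to a Hilbert space.
\end{cor}

When the target is an ideal, a diffuse centre can take the place of type II.

\begin{thm}\label{atomic thm}
If $E(L_\infty(0,1)\bar\otimes B(H))$ embeds into an atomic type I K\"othe space of finite cotype, for instance into an ideal $\cC_F$ of finite cotype, then $E=L_2(0,\infty)$.
\end{thm}

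Thus, for $1<p\ne2<\infty$, each of $L_p(0,1)$ and $\cC_p$ embeds into an ideal of finite cotype, but the Bochner space $L_p(\cC_p)$ does not. For noncommutative $L_p$-spaces we obtain complete characterisations.

\begin{cor}\label{Lp cor}
Let $1<p\neq2<\infty$ and let $\cM$ be any von Neumann algebra.
\begin{enumerate}[{\rm (i)}]
\item $L_p(\cM)$ embeds into a type I K\"othe space of finite cotype if and only if $\cM$ is of type I.
\item $L_p(\cM)$ embeds into an atomic one of finite cotype if and only if $\cM$ is the direct sum of an atomic algebra and a subhomogeneous algebra.
\end{enumerate}
\end{cor}

\subsection{Background and motivation}
The separation of commutative from noncommutative spaces began with McCarthy's theorem that $\cC_p\not\hookrightarrow L_p$ for $p\ne2$ \cite{Mc}. It reached its general form in the work of Gordon and Lewis \cite{GL}, Lewis \cite{Lewis} and Pisier \cite{Pisier}: an ideal other than $\cC_2$ is not complemented in a Banach lattice, and does not embed into a Banach lattice of finite cotype. Parts (a) and (b) of Theorem \ref{main thm} are the corresponding statements for the next step, from type I to type II. The earlier obstructions are finite-dimensional. They cannot give ours, because $L_p(\cR)$ is finitely representable in $\cC_p$.

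For $L_p$-spaces with a common exponent, the dependence on the algebra has been studied in detail. Haagerup, Rosenthal and Sukochev \cite{HRS} found the thirteen isomorphism types of $L_p(\cM)$ for hyperfinite semifinite $\cM$, and determined the embeddings between them for $p<2$. This contains Corollary \ref{iso cor} for $E=F=L_p$. Huang and Sukochev \cite{HS} recently separated type III from semifinite $L_p$-spaces. For general symmetric spaces, some features of the algebra are invisible: $E(\cR)$ is often isomorphic to a symmetric space over the hyperfinite $II_\infty$ factor \cite{HSZ2}.

We do not know of an earlier result like part (c), even for $E=L_p$. Quotients of subspaces form a much larger class than subspaces. For example, the Lions--Peetre method \cite[Section 3.12]{BL} represents $L_r(\cN)$, for every $r$ between $2$ and $p$, as a quotient of a subspace of $\ell_p(L_p(\cN))\oplus\ell_2$.

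The closest earlier work is that of Guo and Huang \cite{GH}. They proved that, for $F\neq\ell_2$, the ideal $\cC_F$ is not complemented in the block diagonal part of a separable ideal $\cC_E$, and does not embed into it when $E$ has finite cotype. We borrow their test, which descends from \cite{GL,Pisier}: compare a matrix whose rows are parallel with one whose rows are orthogonal, after moving the rows to disjoint parts of the target. Our targets contain entire ideals. So the images of the rows cannot be made disjoint, and the test fails for any matrix algebra fixed in advance.

We overcome this in two steps. In Section \ref{s:dec} we split the images into a disjoint part and a part with at most $k$ rows or $k$ columns. This follows the decompositions in \cite{AL,Arazy,HSZ} and the subsequence splitting method \cite{Weis}. The point is that $k$ can be fixed \emph{before} the matrix algebra is chosen. In Section \ref{s:row} we choose that algebra at random inside $\cM$, and show that $k$ rows or columns can then no longer tell parallel vectors from orthogonal ones. This is a concentration phenomenon on unitary groups in the spirit of \cite{GM}, although second moments suffice.

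\section{Some properties of type I K\"othe spaces}\label{s:pre}

We refer to \cite{LT2,DPS} for symmetric spaces. We write $\varphi_E(t)=\norm{\chi_{(0,t)}}_E$, and $E^\times$ is the K\"othe dual of $E$. If $\cM$ has no minimal projections, then $E\hookrightarrow E(\cM)$. So under each hypothesis of Theorems \ref{main thm} and \ref{atomic thm}, $E$ contains no copy of $\ell_\infty$ and is order continuous. In particular, $E(\cM)^*=E^\times(\cM)$.

Every type I algebra has the form $\cN=\int_\Omega^\oplus B(H_s)\,d\nu(s)$. Here $\nu$ is $\sigma$-finite and $H_s\subset\ell_2$ is spanned by the first $d(s)$ unit vectors, where $d:\Omega\to\mathbb N\cup\{\infty\}$ is measurable. A \emph{field} is a measurable family of compact operators $x(s)$ on $H_s$. We write $\mu(x)$ for the diagonal field whose entries are the singular values $\mu_1(x(s))\ge\mu_2(x(s))\ge\cdots$.

\begin{defi}\label{kothe def}
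A Banach space $Z$ of fields is a type I K\"othe space if $x\in Z$ and $\mu(y)\le\mu(x)$ imply $y\in Z$ and $\norm y\le\norm x$. It is atomic if $\nu$ is purely atomic.
\end{defi}

We may assume that $Z$ has full support in $\Omega$. We have $\norm{axb}\le\norm a_\infty\norm x\norm b_\infty$ for $a,b\in\cN$. Averaging over signs shows that each \emph{pinching} $x\mapsto\sum_ia_ixb_i$, where $(a_i)$ and $(b_i)$ are finite orthogonal families of projections, is a contraction.

The diagonal fields in $Z$ form a Banach lattice. If $Z$ has finite cotype, this lattice is $q$-concave for some $q<\infty$ \cite[Section 1.f]{LT2}. If $Z$ is separable or has finite cotype, the lattice is order continuous \cite[Section 1.a]{LT2}. From now on we assume order continuity.

Let $P_k(s)$ be the projection onto the first $\min(k,d(s))$ coordinates. Choose sets $\Omega_k\uparrow\Omega$ of finite measure such that
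$$r_k:=\chi_{\Omega_k}P_k\in Z.$$
In the atomic case we take each $\Omega_k$ to consist of finitely many atoms. A field $x$ is \emph{simple} if it takes finitely many values and $x=r_kxr_k$ for some $k$. Simple fields are dense in $Z$. Indeed, the singular values of $(1-r_k)x$ and $x(1-r_k)$ are dominated by $\mu(x)$ and tend to zero pointwise, so $r_kxr_k\to x$. The field $r_kxr_k$ can then be truncated and approximated uniformly.

Finitely many simple fields always lie in a \emph{block}. By this we mean a subalgebra $Z_0\cong\bigoplus_\alpha M_{k_\alpha}$ consisting of all fields $x=r_Kxr_K$ that are constant on the sets of a fixed finite partition. The norm of $Z_0$ is invariant under multiplication by unitaries on either side. So is the dual norm for the pairing $\sum_\alpha\Tr(y_\alpha^*x_\alpha)$. Such a norm is monotone for submajorisation $\prec\prec$ in each summand, because a submajorised vector is a convex combination of signed permutations of the larger one.

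For a random element $Y$ of a block, put
$$\pi(Y)=\E\,\mu(Y).$$
This field depends only on the laws of the individual matrices $Y(s)$.

Let $K_q$ be the constant in Kahane's inequality $\norm{N(g)}_{L_q}\le K_q\norm{N(g)}_{L_1}$, valid for centred Gaussian vectors $g$ and seminorms $N$ \cite{LeT}. We call a finite-dimensional random vector \emph{regular} if it satisfies the same inequalities with constants $K_q^2$. Kahane's inequality also holds for a vector $v$ distributed uniformly on a Euclidean sphere, since a standard Gaussian vector is the product of $v$ and an independent radius. Consequently,
\begin{equation}\label{regular}
B(g,v)\text{ is regular if $B$ is real bilinear and $g,v$ are independent.}
\end{equation}

The next lemma uses the standard discretisation of a concave function from interpolation theory; see \cite{BK}.

\begin{lem}\label{discrete lemma}
Let $Y$ be a regular random $k\times k$ matrix and let $1\le q<\infty$. There is a random non-negative decreasing sequence $\lambda=(\lambda_i)_{i\le k}$ such that
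$$\mu(Y)\prec\prec\lambda,\qquad \big(\norm{\lambda_i}_{L_q}\big)_{i\le k}\prec\prec16K_q^2\,\E\mu(Y).$$
\end{lem}
\begin{proof}
Let $\psi(t)$ be the sum of the first $t$ singular values of $Y$, interpolated linearly for $t>0$, and let $\bar\psi=\E\psi$. Both functions are increasing and concave, and each $\psi(t)$ is a norm of $Y$. We may assume $\bar\psi\neq0$. Put $t_0=1$, and let $t_{b+1}$ be the least $t$ with
$$\bar\psi(t)\ge2\bar\psi(t_b)\quad\text{and}\quad\bar\psi(t)/t\le\bar\psi(t_b)/(2t_b).$$
At $t=t_{b+1}$ one of these two inequalities is an equality. The process stops at some $t_B$ with $\bar\psi(\infty)<2\bar\psi(t_B)$, and we put $t_{B+1}=\infty$. Summing two geometric series gives
\begin{equation}\label{geometric}
\sum_{b=0}^B\bar\psi(t_b)\min(1,t/t_b)\le4\bar\psi(t).
\end{equation}
Set $\xi_{-1}=0$ and $\xi_b=\psi(t_b)/\bar\psi(t_b)$, so that $\norm{\xi_b}_{L_q}\le K_q^2$. Define
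$$\Psi(t)=2\sum_{b=0}^B(\xi_{b-1}+\xi_{b+1})\bar\psi(t_b)\min(1,t/t_b),\qquad\lambda_i=\Psi(i)-\Psi(i-1).$$
Let $t_b\le t\le t_{b+1}$. If $\bar\psi(t_{b+1})\le2\bar\psi(t_b)$, then $\psi(t)\le\psi(t_{b+1})\le2\xi_{b+1}\bar\psi(t_b)$. Otherwise,
$$\psi(t)\le t\psi(t_b)/t_b=2\xi_b\bar\psi(t_{b+1})\,t/t_{b+1}.$$
In both cases $\psi(t)\le\Psi(t)$, which is the first assertion. The second follows from the triangle inequality in $L_q$ and \eqref{geometric}.
\end{proof}

Let $f_1,\dots,f_J$ be pairwise orthogonal diagonal projections in a block $Z_0$, and let $Y_j=f_jY_jf_j$ be random elements. Place the mean singular values of each $Y_j$ on the diagonal of $f_jZ_0f_j$, and denote the norm of the resulting diagonal field by $[Y]$. This number does not depend on the joint law of the $Y_j$. If $J=1$ and $f_1$ is the unit of $Z_0$, then $[Y]=\norm{\pi(Y)}$.

\begin{lem}\label{profile lemma}
Let each $Y_j$ be regular, and put $Y=\sum_jY_j$.
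\begin{enumerate}[{\rm (i)}]
\item We have $[Y]\le\E\norm Y$.
\item If $Z$ has finite cotype, then $\E\norm Y\le C_Z[Y]$, where $C_Z$ depends only on $Z$.
\item Let $Y_j^\sharp$ be regular random functionals on $Z_0$ with $\langle z,Y^\sharp_j\rangle=\langle f_jzf_j,Y^\sharp_j\rangle$. Then, with an absolute constant $C$,
$$\Big|\sum_j\E\langle Y_j,Y_j^\sharp\rangle\Big|\le C\,[Y]\ \E\Big\|\sum_jY_j^\sharp\Big\|_{Z_0^*}.$$
\end{enumerate}
\end{lem}
\begin{proof}
The element $Y$ has the same norm as the diagonal field formed by the singular values of the $Y_j$. So (i) is Jensen's inequality.

Apply Lemma \ref{discrete lemma} to each $Y_j$ in each summand of $Z_0$, and collect the resulting sequences in a random diagonal field $\lambda$. If the diagonal lattice is $q$-concave with constant $M_q$, then
$$\E\norm Y\le\E\norm\lambda\le M_q\big\|(\E\lambda^q)^{1/q}\big\|\le16M_qK_q^2[Y].$$
This proves (ii).

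For (iii), represent the functionals by elements of $Z_0$. Fix $j$ and a summand, and let $\lambda,\lambda^\sharp$ be the sequences given by Lemma \ref{discrete lemma} with $q=2$. By von Neumann's trace inequality and Abel summation, the contribution of this summand is at most
$$\E\sum_i\lambda_i\lambda_i^\sharp\le\sum_i\norm{\lambda_i}_{L_2}\|\lambda_i^\sharp\|_{L_2}\le C\sum_i\E\mu_i(Y_j)\,\E\mu_i(Y_j^\sharp).$$
Sum these estimates, use the duality of the two norms, and apply (i) to the dual norm.
\end{proof}

\section{A decomposition theorem for Gaussian vectors}\label{s:dec}

Fix $m\ge2$, and let $e_{ij}$ be the matrix units of $M_m$. A \emph{tower} is a sequence $A_n=M_m\otimes B_n$, with the standard unital inclusions, of one of two kinds. In a \emph{factor tower}, $B_n=M_{2^n}$ and we put $b_n=2^n$. In a \emph{dyadic tower}, $B_n=\ell_\infty^{2^n}$ and we put $b_n=1$. In both cases $A_n$ is a direct sum of copies of $M_{mb_n}$.

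Let $e_0$ be either $e_{11}$ or $\mathbf1$, and put $W_l=e_0A_l$. Let $G_l\in W_l$, $l\ge1$, be independent random matrices whose entries are independent centred complex Gaussians of variance $1/b_l$. Give $W_l$ the inner product for which $G_l$ is a standard Gaussian vector, and let $\rho(y)$ be right multiplication by $y\in A_l$. If $y$ is unitary, then $G_ly$ has the same law as $G_l$. If $y$ is a projection, then $\rho(y)$ is an orthogonal projection, so $G_ly$ and $G_l(1-y)$ are independent. Hence, for every projection $y$ and every linear map $S$ into a normed space,
\begin{equation}\label{contraction}
\E\norm{S(G_ly)}\le\E\norm{SG_l}.
\end{equation}

Suppose that we are given an integer $J$ and linear maps $T_{j,l}:W_l\to Z$, for $1\le j\le J$ and $l\ge1$, with
$$\Gamma:=\sup_{j,l}\E\norm{T_{j,l}G_l}<\infty.$$
We measure the size of a linear map $S:W_l\to Z$ in one of two ways.
\begin{enumerate}[(I)]
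\item The space $Z$ has finite cotype, and $|S|_{j,l}=\E\norm{SG_l}$.
\item We are given conjugate linear maps $T_{j,l}^\sharp:W_l\to Z^*$ with $\sup_{j,l}\E\|T^\sharp_{j,l}G_l\|<\infty$, and $|S|_{j,l}=|\E\langle SG_l,T^\sharp_{j,l}G_l\rangle|$.
\end{enumerate}
By Kahane's inequality, in both cases $|S|_{j,l}\le\Gamma'\,\E\norm{SG_l}$ for some constant $\Gamma'$.

This section is devoted to the following decomposition. The order of the quantifiers is essential: $k$ does not depend on $n$.

\begin{thm}\label{dec thm}
For every $\eps>0$ there is $k\in\mathbb N$ with the following property. For every $n$ there exist integers $n\le l_1<\dots<l_J$, linear maps $S_j:W_{l_j}\to Z$ with simple values, simple projections $p_j=\chi_{D_j}P_k$ with $D_j\subset\Omega_k$, and pairwise orthogonal simple diagonal projections $f_j$ such that
\begin{enumerate}[{\rm (i)}]
\item $\E\|(T_{j,l_j}-S_j)G_{l_j}\|\le2^{-n}$;
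\item $\E\|(S_jG_{l_j})(s)\|_\infty^2\le k^2$ for $s\in D_j$;
\item the maps $U_j$ defined by
$$T_{j,l_j}(a)=S_j(a)p_j+p_jS_j(a)(1-p_j)+f_jS_j(a)f_j+U_j(a)$$
satisfy $|U_j|_{j,l_j}\le\eps$.
\end{enumerate}
\end{thm}

Choose linear maps $S_{j,l}:W_l\to Z$ with simple values such that $\E\norm{(T_{j,l}-S_{j,l})G_l}\le2^{-l}$. Put
$$X_{j,l}=S_{j,l}G_l,\qquad\sigma_{j,l}(s)=\big(\E\norm{X_{j,l}(s)}_\infty^2\big)^{1/2},\qquad p_{j,l}(k)=\chi_{\{\sigma_{j,l}\le k\}}\,r_k.$$
The projections $p_{j,l}(k)$ increase with $k$. Since $\sigma_{j,l}P_1\le K_2\,\pi(X_{j,l})$, we have
\begin{equation}\label{chebyshev}
\big\|\chi_{\{\sigma_{j,l}>k\}}P_1\big\|\le K_2(\Gamma+1)/k.
\end{equation}
For $k<k'$, write $p=p_{j,l}(k)$ and $p'=p_{j,l}(k')$, and define
\begin{align*}
\Delta_{j,l}(k,k')z&=(1-p)z(1-p)-(1-p')z(1-p')\\
&=(p'-p)z(1-p)+(1-p')z(p'-p).
\end{align*}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

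\begin{lem}\label{gap lemma}
For every $\eps>0$ there is $k$ such that
$$\lim_{l\to\mathcal U}\sum_{j=1}^J|\Delta_{j,l}(k,k')S_{j,l}|_{j,l}<\eps\quad\text{for all }k'>k.$$
\end{lem}
\begin{proof}
Otherwise there are $k_1<k_2<\cdots$ such that the limit is at least $\eps$ for each pair $(k_i,k_{i+1})$. Write $\Delta_i=\Delta_{j,l}(k_i,k_{i+1})$. To reach a contradiction, it suffices to show that
\begin{equation}\label{little o}
\sum_{i=1}^B|\Delta_iS_{j,l}|_{j,l}=o(B),\quad B\to\infty,
\end{equation}
uniformly in $j$ and $l$. Put $d_i=p_{j,l}(k_{i+1})-p_{j,l}(k_i)$ for $i\le B$, and $d_{B+1}=1-p_{j,l}(k_{B+1})$.

In case (I), let $Z$ have cotype $q$. For all signs, $\|\sum_i\pm d_iz\|\le\norm z$ and $\|\sum_i\pm zd_i\|\le\norm z$. Therefore,
$$\sum_{i\le B}\norm{\Delta_iz}\le\sum_{i\le B}\big(\norm{d_iz}+\norm{zd_i}\big)\le CB^{1-1/q}\norm z,$$
which gives \eqref{little o}.

In case (II), the sum in \eqref{little o} equals $|\sum_i\omega_i\Delta_iS_{j,l}|_{j,l}$ for suitable unimodular scalars $\omega_i$. By repeated halving, as in \cite{KP}, each of the two strict triangular truncations relative to $d_1,\dots,d_{B+1}$ is a sum of $\lceil\log_2(B+1)\rceil$ pinchings. Up to one-sided multiplication by a contraction, $\sum_i\omega_i\Delta_i$ consists of these two truncations and the diagonal pinching. So its norm is $O(\log B)$, and \eqref{little o} follows.
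\end{proof}

\begin{proof}[Proof of Theorem \ref{dec thm}]
Take $k$ from Lemma \ref{gap lemma} applied with $\eps/2$, and let $\delta=\eps/(2J\Gamma')$. We choose integers $k_j'$, $l_j$ and $N_j$ inductively, starting from $N_0=k$.

First choose $k'_j>N_{j-1}$ so large that
\begin{equation}\label{small overlap}
\E\big\|\chi_{\{\sigma_{j,l}>k_j'\}}X_{i,l_i}\big\|\le\delta\quad\text{for all $l$ and all $i<j$.}
\end{equation}
This is possible by \eqref{chebyshev}, because $\norm{\chi_Bz}\le K\sup_s\norm{z(s)}_\infty\norm{\chi_BP_1}$ whenever $z=r_Kzr_K$. Next choose $l_j\ge n$, larger than the preceding indices, such that
$$2^{-l_j}\le\delta,\qquad|\Delta_{j,l_j}(k,k_j')S_{j,l_j}|_{j,l_j}\le\eps/2.$$
Finally, choose $N_j>N_{j-1}$ such that $S_j:=S_{j,l_j}$ takes values in $r_{N_j}Zr_{N_j}$.

Put $p_j=p_{j,l_j}(k)$, $p_j'=p_{j,l_j}(k_j')$ and $Q_j=\{\sigma_{j,l_j}>k'_j\}$. Then (i) and (ii) hold. Define
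$$Q^{(j)}=\bigcup_{i>j}Q_i,\qquad f_j=\chi_{\Omega\setminus Q^{(j)}}(1-p_j')\,r_{N_j}.$$
If $i<j$, then $f_i\le\chi_{\Omega\setminus Q_j}r_{N_{j-1}}\le p_j'$, so $f_if_j=0$. Moreover,
$$U_j=(T_{j,l_j}-S_j)+\Delta_{j,l_j}(k,k_j')S_j+\chi_{Q^{(j)}}(1-p_j')S_j(\cdot)(1-p_j').$$
By \eqref{small overlap}, $|U_j|_{j,l_j}\le\Gamma'\delta+\eps/2+\Gamma'(J-1)\delta=\eps$.
\end{proof}

\section{Estimate of the row and column parts}\label{s:row}

We keep the notation of Theorem \ref{dec thm}. If the tower is dyadic, we assume in this section that $Z$ is atomic and that
\begin{equation}\label{diffuse}
\lim_{n\to\infty}\ \sup_{j,\ l\ge n,\ z}\E\norm{T_{j,l}(G_lz)}=0,
\end{equation}
where $z$ runs over the minimal central projections of $A_n$.

Let $w$ be a Haar unitary in $A_n$, independent of the $G_l$. Let $c\in\mathbb R^J$ satisfy $\norm c_2\le1$. Given rank one projections $y_j^0\in M_m$, put $y_j=w^*y_j^0w$ and
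\begin{equation}\label{parts}
\begin{gathered}
Y=\sum_jc_jT_{j,l_j}(G_{l_j}y_j),\qquad L=\sum_jc_jS_j(G_{l_j}y_j)p_j,\\
R=\sum_jc_jp_jS_j(G_{l_j}y_j)(1-p_j),\qquad D=\sum_jc_jf_jS_j(G_{l_j}y_j)f_j.
\end{gathered}
\end{equation}
Define $L_0$ and $R_0$ in the same way as $L$ and $R$, with $G_{l_j}y_j$ replaced by $m^{-1/2}G_{l_j}$. These do not involve the $y_j$. Below, $\pi(L)$ and $\pi(R)$ are computed with the $y_j$ fixed. We show that they almost do not depend on the $y_j$.

\begin{thm}\label{row thm}
Fix $\eps>0$ and the corresponding $k$. If $n$ is large enough, then for all $c$ and $y_j^0$ as above,
$$\E_w\norm{\pi(L)-\pi(L_0)}\le\eps,\qquad\E_w\norm{\pi(R)-\pi(R_0)}\le\eps.$$
\end{thm}

Let $X$ be a $K\times k$ matrix that is a complex linear image of a standard complex Gaussian vector. Let $\Sigma_X$ be its covariance operator on the Hilbert--Schmidt space of $K\times k$ matrices, and put $C_X=\E X^*X\in M_k$. We write $\norm\cdot_2$ for Hilbert--Schmidt norms. The estimates in the next two lemmas do not depend on $K$.

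\begin{lem}\label{continuity lemma}
Let $X,X'$ be two such matrices with $\Tr\Sigma_X,\Tr\Sigma_{X'}\le\beta$. Put $\delta=\norm{\Sigma_X-\Sigma_{X'}}_2+\norm{C_X-C_{X'}}_2$. Then, for all $i$,
$$|\E\mu_i(X)-\E\mu_i(X')|\le\big(k(\delta+2\sqrt{\beta\delta})\big)^{1/2}.$$
\end{lem}
\begin{proof}
Realise $X=\Sigma_X^{1/2}\gamma$ and $X'=\Sigma_{X'}^{1/2}\gamma$ with the same standard Gaussian $\gamma$. Each entry of $X^*X-X'^*X'$ has the form $\langle B\gamma,\gamma\rangle$, where
$$B=\Sigma_X^{1/2}Q\Sigma_X^{1/2}-\Sigma_{X'}^{1/2}Q\Sigma_{X'}^{1/2}$$
and $Q$ is right multiplication by a matrix unit. Its mean is an entry of $C_X-C_{X'}$, and its variance is $\norm B_2^2$. Since $\|\Sigma_X^{1/2}-\Sigma_{X'}^{1/2}\|_\infty\le\delta^{1/2}$, we have $\norm B_2\le2\sqrt{\beta\delta}$. Hence
$$\E\norm{X^*X-X'^*X'}_2\le k(\delta+2\sqrt{\beta\delta}).$$
By Weyl's inequality, $|\mu_i(X)-\mu_i(X')|\le\norm{X^*X-X'^*X'}_2^{1/2}$, and the assertion follows.
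\end{proof}

\begin{lem}\label{variance lemma}
Let $l\ge n$, and let $S$ be a linear map from $W_l$ to the $K\times k$ matrices. For a projection $y\in A_n$, put $\Sigma(y)=\Sigma_{S(G_ly)}$, $C(y)=C_{S(G_ly)}$ and $t(y)=\E\norm{S(G_ly)}_2^2$. If $\Phi$ is either $\Sigma$ or $C$, and $y^0\in M_m$ is a rank one projection, then
$$\E_w\Big\|\Phi(w^*y^0w)-\frac1m\Phi(\mathbf1)\Big\|_2^2\le\frac{t(\mathbf1)}{b_n}\max_zt(z),$$
where $z$ runs over the minimal central projections of $A_n$.
\end{lem}
\begin{proof}
We have $\Sigma(y)=S\rho(y)S^*$, and $C(y)$ is a partial trace of $\Sigma(y)$, up to transposition. So $\Phi$ extends linearly to $A_n$. By the Cauchy--Schwarz inequality, the restriction of an entry $\Phi_{\alpha\beta}$ to $zA_n$ is a functional of norm at most $\Phi_{\alpha\alpha}(z)^{1/2}\Phi_{\beta\beta}(z)^{1/2}$.

Let $\phi=\Tr(h\,\cdot)$ be a functional on $M_d$, $d\ge2$, and let $y\in M_d$ be a projection. The adjoint representation of $U(d)$ on traceless matrices is irreducible. So Schur orthogonality gives, for a Haar unitary $u$,
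$$\operatorname{Var}\phi(u^*yu)\le\frac{\norm h_2^2\norm y_2^2}{d^2-1}\le\frac{2\norm\phi^2}d.$$
We use this with $d=mb_n\ge2b_n$. The components of $w$ are independent, and $\E\,w^*y^0w=\mathbf1/m$. Summing over $\alpha$, $\beta$ and $z$, and using $\Tr\Phi(z)=t(z)$, we obtain the bound $b_n^{-1}\sum_zt(z)^2$. Finally, $\sum_zt(z)=t(\mathbf1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{row thm}]
Fix $s\in\Omega_k$. Apply Lemma \ref{variance lemma} to the maps $a\mapsto(S_j(a)p_j)(s)$. By Theorem \ref{dec thm}(ii), $t(\mathbf1)\le k^3$. For a factor tower, the bound in the lemma is therefore at most $2^{-n}k^6$. For a dyadic tower, $\Omega_k$ consists of finitely many atoms, and evaluation at an atom is bounded on $Z$. Then $\max_zt(z)\to0$ as $n\to\infty$, by \eqref{diffuse}, \eqref{contraction}, Theorem \ref{dec thm}(i) and Kahane's inequality. In both cases the bound tends to zero, uniformly in $j$ and $s$.

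The summands of $L(s)$ are independent, so their covariances add. The covariance of $L(s)$ is $\sum_jc_j^2\Sigma_j(y_j)$, and that of $L_0(s)$ is $\sum_jc_j^2\Sigma_j(\mathbf1)/m$. The same holds for the matrices $C$. Put
$$h(s,w)=\max_i|\E_G\mu_i(L(s))-\E_G\mu_i(L_0(s))|.$$
Then $h\le k^{3/2}$. By Lemma \ref{continuity lemma} with $\beta=k^3$, we have $\E_wh(s,w)\le\omega_n$, where $\omega_n\to0$ does not depend on $s$, $c$ or the $y_j^0$.

Both $L$ and $L_0$ vanish outside $\Omega_k$ and have rank at most $k$. So, for every $\eta>0$,
$$\norm{\pi(L)-\pi(L_0)}\le\norm{h\,r_k}\le\eta\norm{r_k}+k^{3/2}\norm{\chi_{\{h>\eta\}}r_k}.$$
The expected measure of $\{s\in\Omega_k:h>\eta\}$ is at most $\nu(\Omega_k)\omega_n/\eta$. By order continuity, $\norm{\chi_Br_k}\to0$ as $\nu(B)\to0$. Choosing first $\eta$ and then $n$ proves the estimate for $L$. For $R$, apply the same argument to the transposed matrices.
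\end{proof}

We record two further estimates, in which the $y_j$ are fixed. Put $\tilde Y=\sum_jc_jS_j(G_{l_j}y_j)$. Then
\begin{equation}\label{lower}
\norm{\pi(L)},\ \norm{\pi(R)},\ \E_G\norm D\ \le\ \E_G\|\tilde Y\|\ \le\ \E_G\norm Y+J2^{-n}.
\end{equation}
Indeed, at each point $s$, the matrices $L(s)$ and $R(s)$ arise from $\tilde Y(s)$ by deleting some independent centred summands and multiplying by projections. Neither operation increases the mean of a Ky Fan norm, so $\pi(L),\pi(R)\prec\prec\pi(\tilde Y)$. For $D$ we use the usual diagonal argument. With independent signs $\delta_j$,
\begin{equation}\label{tong}
\sum_jf_jx_jf_j=\E_\delta\sum_j\delta_jf_j\Big(\sum_i\delta_ix_i\Big)f_j.
\end{equation}
Pinchings are contractions, and the summands of $\tilde Y$ are independent and symmetric, so $\E_G\norm D\le\E_G\|\tilde Y\|$. The last inequality in \eqref{lower} follows from \eqref{contraction} and Theorem \ref{dec thm}(i).

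\section{Proof of Theorems \ref{main thm}(a) and \ref{atomic thm}}\label{s:cotype}

We say that a tower lies in $\cM$ if the $A_n$ are $*$-subalgebras of $\cM$ with a common unit, and $\tau$ takes the same finite value on all minimal projections of each $A_n$. We then write $a=\tau(e_{11})$. In this section and the next, $e_0=e_{11}$ and $J=m$. From now on, $C$ denotes constants that do not depend on $m$, the tower, $c$ or $\eps$.

\begin{prop}\label{cotype prop}
Let $T:E(\cM)\to Z$ be an embedding, where $Z$ has finite cotype. Suppose that a factor tower lies in $\cM$, or that $Z$ is atomic and a dyadic tower lies in $\cM$. Then
\begin{equation}\label{goal}
C^{-1}\varphi_E(a)\norm c_2\le\norm{\diag(c)}_E\le C\varphi_E(a)\norm c_2,\qquad c\in\mathbb R^m.
\end{equation}
\end{prop}

A \emph{configuration} is a random $m$-tuple $v=(v_1,\dots,v_m)$ of unit row vectors in $\mathbb C^m$, independent of $w$ and the $G_l$, in which each $v_j$ is uniformly distributed. We identify $v_j$ with the matrix in $e_{11}M_m$ that has this first row. We take $y_j^0=v_j^*v_j$ in \eqref{parts}, and write $Y^v,L^v,R^v,D^v$ for the resulting sums.

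Only two configurations are needed. Let $u$ be a Haar unitary in $M_m$. In the \emph{orthogonal} configuration, $v_j$ is the $j$th row of $u$. In the \emph{parallel} one, every $v_j$ is the first row of $u$. Let $V\in M_m$ be the matrix with rows $c_jv_j$. Then
\begin{equation}\label{V}
\norm V_E=\norm{\diag(c)}_E\ \text{ (orthogonal)},\qquad\norm V_E=\varphi_E(a)\norm c_2\ \text{ (parallel)}.
\end{equation}

Let $g_l\in B_l$ be the first entry of the row $G_l$. Choose a unitary $u_j\in M_m$ with $v_j=e_{11}u_j$. Since $G_l(u_jw)^*$ has the same law as $G_l$, we see that, for fixed $v$ and $w$,
\begin{equation}\label{same law}
G_{l_j}y_j\text{ has the same law as }g_{l_j}v_jw.
\end{equation}

\begin{lem}\label{three parts lemma}
If $n$ is large enough, then for any two configurations $v$ and $v'$,
$$\E\norm{\pi(L^v)},\ \E\norm{\pi(R^v)},\ \E[D^v]\ \le\ \E\|Y^{v'}\|+3\eps.$$
Here $[D^v]$ is computed with only $w$ fixed. With $w$ fixed, the summands of $D^v$ are regular.
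\end{lem}
\begin{proof}
Take $n$ as in Theorem \ref{row thm}, with $J2^{-n}\le\eps$. That theorem, applied twice, gives $\E\norm{\pi(L^v)}\le\E\|\pi(L^{v'})\|+2\eps$. The same holds for $R$, and we conclude by \eqref{lower}.

Now fix $w$. By \eqref{same law}, the $j$th summand of $D^v$ has the law of $c_jf_jS_j(g_{l_j}v_jw)f_j$. This law is regular by \eqref{regular}, and it is the same for all configurations. Hence $[D^v]=[D^{v'}]$. By Lemma \ref{profile lemma}(i), this is at most the mean of $\|D^{v'}\|$, and \eqref{lower} applies again.
\end{proof}

\begin{lem}\label{domain lemma}
Fix $v$ and $w$, and put $\xi=\sum_jc_je_{j1}G_{l_j}y_j$. Then $\E\norm\xi_E\ge\frac12\norm V_E$. For a factor tower and large $n$, we have $\E\norm\xi_E\le3\norm V_E$, and likewise for $E^\times$. For a dyadic tower, $\E\norm\xi_E\le C\norm V_E$ if $E(\cM)$ has finite cotype.
\end{lem}
\begin{proof}
By \eqref{same law}, $\xi$ has the law of $gVw$, where $g=\sum_je_{jj}\otimes g_{l_j}$. By invariance, $\E|g_l|$ is a scalar. Since $\E|g_l|^2=1$ and $\E|g_l|^4=2$, H\"older's inequality shows that this scalar is at least $2^{-1/2}$. So
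$$\E\norm{gVw}_E=\E\norm{|g|V}_E\ge\norm{(\E|g|)V}_E\ge\tfrac12\norm V_E.$$
In a factor tower, $\norm{g_l}_\infty\to2$ in $L_1$ (see \cite{DS}), so $\E\norm g_\infty\le3$ for large $n$.

In a dyadic tower, $gVw$ is a Gaussian sum of the elements $(e_{jj}\otimes z)Vw$, where $z$ runs over the minimal projections of $B_{l_j}$. Every sum of these elements with unimodular coefficients has norm $\norm V_E$. It remains to use the Maurey--Pisier theorem that Gaussian and Rademacher averages are equivalent in a space of finite cotype \cite[Section 9.2]{LeT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cotype prop}]
We may assume $\norm c_2=1$. Use case (I), with $T_{j,l}(x)=T(e_{j1}x)$. The row $G_l$ consists of $m$ copies of $g_l$, so the argument of Lemma \ref{domain lemma} shows that $\Gamma<\infty$. For a dyadic tower, it also bounds the supremum in \eqref{diffuse} by $Cm\,\varphi_E(2^{-n}a)$. This tends to zero, because $E$ is order continuous.

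Fix $\eps>0$, choose $k$, and then take $n$ large. By Theorem \ref{dec thm}(iii) and \eqref{contraction},
$$\E\norm{Y^v}\le\E\norm{L^v}+\E\norm{R^v}+\E\norm{D^v}+m\eps.$$
Apply Lemma \ref{profile lemma}(ii) to $L^v$ and $R^v$, which are Gaussian once $v$ and $w$ are fixed, and to $D^v$ with $w$ fixed. Together with Lemma \ref{three parts lemma}, this gives
$$\E\norm{Y^v}\le3C_Z\big(\E\|Y^{v'}\|+3\eps\big)+m\eps.$$
Now $Y^v=T\xi$. By Lemma \ref{domain lemma}, we obtain $\norm V_E\le C\norm{V'}_E+Cm\eps$, where $V'$ corresponds to $v'$. Let $\eps\to0$. Use \eqref{V} first with $v$ orthogonal and $v'$ parallel, and then with the roles exchanged.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main thm}(a) and \ref{atomic thm}]
Let $\cM$ be of type II, let $t\le\tau(\mathbf1)$ be finite, and let $m$ be a power of $2$. Choose a projection of trace $t$. Halving it repeatedly produces a factor tower in $\cM$ with $a=t/m$. If instead $\cM=L_\infty(0,1)\bar\otimes B(H)$, then for every $m$ and every $a\le1$ there is a dyadic tower in $\cM$ with $\tau(e_{11})=a$.

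By \eqref{goal}, the ratio $\norm f_E/\norm f_2$ varies by a factor of at most $C^2$ over the nonzero step functions with $m$ steps of length $a$. Any two dyadic step functions belong to one such space. (If $\tau(\mathbf 1)<\infty$, we subdivide the interval $(0,\tau(\mathbf 1))$ dyadically.) So the two norms are equivalent on dyadic step functions, which are dense in both $E$ and $L_2$. Hence $E=L_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp cor}]
If $\cM$ is not of type I, then $L_p(\cR)\hookrightarrow L_p(\cM)$ by \cite{Mar}; see also \cite[Section 3]{PX}. So Theorem \ref{main thm}(a) applies. If $\cM$ is of type I, then $L_p(\cM)$ is itself a type I K\"othe space of finite cotype. This proves (i).

Let $\cM$ be of type I but not of the form in (ii). Then a dyadic tower lies in $\cM$ for every $m$. For an embedding into an atomic space of finite cotype, \eqref{goal} would give $m^{|1/p-1/2|}\le C$ for all $m$, which is impossible. Conversely, the $L_p$-space of an atomic algebra is an atomic K\"othe space. That of a subhomogeneous algebra is isomorphic to a commutative $L_p$-space, so it has an unconditional basis. The $\ell_p$-sum of the two is thus isomorphic to an atomic K\"othe space of finite cotype.
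\end{proof}

\section{Proof of Theorem \ref{main thm}(b)}

Here $Z$ may have trivial cotype, and duality takes the place of Lemma \ref{profile lemma}(ii).

\begin{proof}[Proof of Theorem \ref{main thm}(b)]
Let $T:E(\cM)\to Z$ and $P:Z\to E(\cM)$ be bounded, with $PT=\mathrm{id}$. As in Section \ref{s:cotype}, it suffices to prove \eqref{goal} for every factor tower in $\cM$. Use case (II), with
$$T_{j,l}(x)=T(e_{j1}x),\qquad\langle z,T_{j,l}^\sharp(x)\rangle=\tau\big((e_{j1}x)^*Pz\big).$$
The required suprema are finite because $\sup_l\E\norm{G_l}_\infty<\infty$.

Let $c,c^\sharp$ be non-negative unit vectors in $\mathbb R^m$, and let $v,v'$ be our two configurations, in either order. Fix $\eps$, choose $k$, and take $n$ large. With the projections $y_j$ that belong to $v$, put
$$Y^\sharp=\sum_jc_j^\sharp T^\sharp_{j,l_j}(G_{l_j}y_j).$$
Let $V^\sharp$ have rows $c_j^\sharp v_j$, and let $V'$ have rows $c_jv_j'$. By Lemma \ref{domain lemma}, for all fixed $v$ and $w$,
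$$\E_G\|Y^\sharp\|\le\beta:=3\norm P\|V^\sharp\|_{E^\times}.$$
Note that $\beta$ is not random. Since $PT=\mathrm{id}$ and $\E G_l^*G_l=\mathbf1$, we have
\begin{equation}\label{pairing}
\E\langle Y^v,Y^\sharp\rangle=a\sum_jc_jc_j^\sharp.
\end{equation}
We estimate the left side through Theorem \ref{dec thm}(iii). Terms with different indices $j$ contribute nothing, by independence.

For a projection $y$, the quantity $\E\langle U_j(G_{l_j}y),T^\sharp_{j,l_j}(G_{l_j}y)\rangle$ is the trace of $\rho(y)$ against a fixed operator. So it is linear in $y$. Since $\E y_j=\mathbf1/m$, each remainder contributes at most $|U_j|_{j,l_j}/m\le\eps/m$.

Apply Lemma \ref{profile lemma}(iii) with a single summand, keeping $v$ and $w$ fixed. It bounds the contributions of $L^v$ and $R^v$ by $C\beta\,\E\norm{\pi(L^v)}$ and $C\beta\,\E\norm{\pi(R^v)}$.

For $D^v$, fix only $w$, and use the functionals
$$Y_j^\sharp:z\mapsto c_j^\sharp\big\langle f_jzf_j,T^\sharp_{j,l_j}(G_{l_j}y_j)\big\rangle.$$
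They are regular by \eqref{same law} and \eqref{regular}. By \eqref{tong}, applied to the dual norm, their sum has mean norm at most $\beta$. So $D^v$ contributes at most $C\beta\,\E[D^v]$.

Combine these bounds with \eqref{pairing} and Lemmas \ref{three parts lemma} and \ref{domain lemma}. Letting $\eps\to0$, we obtain
$$a\sum_jc_jc_j^\sharp\le C\norm{V'}_E\|V^\sharp\|_{E^\times}.$$
First take $v$ parallel, $v'$ orthogonal and $c^\sharp=c$. Since $\varphi_{E^\times}(a)=a/\varphi_E(a)$, we get $\varphi_E(a)\le C\norm{\diag(c)}_E$. Next take $v$ orthogonal and $v'$ parallel. Then
$$\tau\big(\diag(c)\diag(c^\sharp)\big)\le C\varphi_E(a)\|\diag(c^\sharp)\|_{E^\times}$$
for every $c^\sharp$. By duality, $\norm{\diag(c)}_E\le C\varphi_E(a)$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main thm}(c)}

The maps $T_{j,l}$ in Theorem \ref{dec thm} need not be restrictions of a single operator. This allows us to replace an embedding by a sequence of liftings.

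\begin{proof}[Proof of Theorem \ref{main thm}(c)]
The class of quotients of subspaces is self-dual among reflexive spaces, and $E(\cM)^*=E^\times(\cM)$. The case $p=2$ is contained in (a). So we may assume $p>2$. Then $Z=L_p(\cN)$ has type $2$ and finite cotype \cite{PX}. Let $Q$ be a bounded surjection from a closed subspace $Z_1\subset Z$ onto $E(\cM)$.

Fix a factor tower in $\cM$, and put $t=ma$. Let $x=\diag(x_1,\dots,x_m)\in M_m$, where $x_i\ge0$ and $\sum_ix_i^2=1$. As in Section \ref{s:cotype}, it suffices to prove that
\begin{equation}\label{goal c}
C^{-1}\varphi_E(t)\le\sqrt m\,\norm x_E\le C\varphi_E(t).
\end{equation}
The space $E$ has type $2$, and the squares of the $m$ cyclic shifts of $x$ add up to the unit of $M_m$. So the left inequality follows from Khintchine's inequality.

For the right inequality, take $e_0=\mathbf1$. Choose a measurable lifting of $G_l$ to $Z_1$ of norm at most $C\norm{G_l}_E$, and project it onto the linear span of the entries of $G_l$. This projection is bounded on $L_2(Z)$, uniformly in $l$, because $Z$ is $K$-convex \cite[Chapter 2]{Pisier2}. We obtain linear maps $T_l:A_l\to Z_1$ with $QT_l=\mathrm{id}$ and
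$$\Gamma=\sup_l\E\norm{T_lG_l}\le C\sqrt m\,\varphi_E(t).$$
Let $N$ be a large integer and let $J=mN$. Use case (I), with $T_{j,l}=T_l$. For each $i\le m$, assign to exactly $N$ indices $j$ the data
$$c_j=N^{-1/2}x_i,\qquad y_j^0=e_{ii}.$$
Fix $\eps$, choose $k$, and take $n$ large, with $2^{-n}\le\Gamma$. Consider the sums \eqref{parts}.

The argument for \eqref{lower}, together with type $2$, gives
$$\norm{\pi(L_0)},\ \norm{\pi(R_0)}\le m^{-1/2}\,\E\Big\|\sum_jc_jS_jG_{l_j}\Big\|\le Cm^{-1/2}\Gamma\le C\varphi_E(t).$$
By Theorem \ref{row thm} and Lemma \ref{profile lemma}(ii), both $\E\norm L$ and $\E\norm R$ are at most $C(\varphi_E(t)+\eps)$. The summands of $D$ are disjoint in $L_p(\cN)$, so \eqref{contraction} and Kahane's inequality give
$$\E\norm D\le C\Gamma\norm c_p\le C\Gamma N^{1/p-1/2}.$$
Consequently,
\begin{equation}\label{upper c}
\E\norm{QY}_E\le C\big(\varphi_E(t)+\Gamma N^{1/p-1/2}+J\eps\big).
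\end{equation}

On the other hand, $QY=\sqrt m\,Hw^*xw$, where $H=(mN)^{-1/2}\sum_jG_{l_j}y_j$. Fix $w$. Then $\E H^*H=\E HH^*=\mathbf1$, so Wick's formula gives $\E(H^*H)^2=2\cdot\mathbf1$. Following Haagerup and Musat \cite{HM}, put $H_0=H\chi_{[0,4]}(H^*H)$. Then $\norm{H_0}_\infty\le2$ and
$$b:=\E H_0^*H\ge\E H^*H-\tfrac14\E(H^*H)^2=\tfrac12\cdot\mathbf1.$$
Since $w^*xw=b^{-1}\E(H_0^*\,Hw^*xw)$, we have $\norm x_E\le4\,\E\norm{Hw^*xw}_E$. Thus $\sqrt m\norm x_E\le4\,\E\norm{QY}_E$. In \eqref{upper c}, let $\eps\to0$ and then $N\to\infty$. This proves \eqref{goal c}.
\end{proof}

\begin{rem}\label{sharp rem}
For $1<p<\infty$, martingale differences form an unconditional finite-dimensional decomposition of $L_p(\cR)$ \cite{PX}. So $L_p(\cR)$ embeds into a space with an unconditional basis \cite[Theorem 1.g.5]{LT1}, which is a separable type I K\"othe space. Hence finite cotype is needed in Theorem \ref{main thm}(a), and complementation is needed in (b). Separability is needed in Corollary \ref{iso cor}, because $\cR$ and $B(H)$ are isomorphic as Banach spaces \cite{CS}.

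We do not know whether (c) holds for every superreflexive type I K\"othe space in place of $L_p(\cN)$. Our proofs use convexity, and they do not cover quasi-Banach spaces.
\end{rem}

\end{document}
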